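\documentclass[12pt]{article}
\usepackage{times,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newcommand{\Ch}{\mathop{\mathrm{Ch}}\nolimits}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{claim}{Claim}

\begin{document}

\title{The Optimal Budget Bound for Strategy-Proof\\ Near-Feasible Stable Matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider matching with contracts when each hospital has an additive utility, offers wages between $\ell$ and $u$, and pays them out of a budget $B$. Stable matchings need not exist unless budgets are raised. Kawase and Iwasaki showed that a budget of $B+u$ suffices, but their strategy-proof mechanism may need $u\lceil B/\ell\rceil$. We determine the smallest budget that a strategy-proof stable mechanism can guarantee, for all values of the parameters. With $q=\lfloor B/\ell\rfloor$, it is $\max\{B,uq\}$ if $uq\le(q+1)\ell$, and $u\lceil B/\ell\rceil$ otherwise. A deferred acceptance mechanism attains this value. The lower bound applies to every mechanism. It holds even with a single hospital, and even if the mechanism is randomized and the budget is measured in expectation.
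\end{abstract}

{\small\noindent\textbf{\textit{JEL Classification---}} C78, D47}

\section{Introduction}

This paper concerns many-to-one markets in which hospitals hire doctors and pay their wages out of fixed budgets. The same model describes colleges that award stipends and firms with a fixed payroll. A budget makes contracts complementary: two moderately paid doctors may together be better than one expensive doctor, although neither is better alone. As a result, a stable matching may not exist~\cite{MR86}.

Kawase and Iwasaki~\cite{KI17} restore existence by letting the mechanism raise the budgets. Consider a hospital with an additive utility and budget $B$, whose wages range from $\ell$ to $u$. They give two mechanisms whose output is stable for the raised budgets. One keeps the budget below $B+u$, but doctors can manipulate it. The other is strategy-proof for doctors, but may raise the budget to $u\lceil B/\ell\rceil$. For $B=100$, $\ell=10$, and $u=50$, these guarantees are $150$ and $500$.

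They also show that a choice function satisfying two of the conditions in their analysis must sometimes spend more than $u(B-u)/\ell$ \cite[Theorem~4]{KI17}. This bound is vacuous when $u=B$, and it concerns only deferred acceptance with such choice functions. It leaves open whether some other strategy-proof mechanism can come close to $B+u$.

We settle this question by finding the optimal guarantee. It is
\begin{equation}\label{eq:Phi}
\Phi(\ell,u,B)=
\begin{cases}
\max\{B,\,uq\} & \text{if } uq\le (q+1)\ell,\\
u\lceil B/\ell\rceil & \text{otherwise,}
\end{cases}
\qquad\text{where } q=\lfloor B/\ell\rfloor .
\end{equation}
In the first case we give a mechanism that strictly improves the strategy-proof bound of~\cite{KI17} whenever $B/\ell$ is not an integer. Our main result is the matching lower bound in both cases: no strategy-proof stable mechanism guarantees less than $\Phi$. In the numerical example above, $500$ is therefore optimal. The lower bound needs only one hospital, and it holds for the expected budget of a randomized mechanism.

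The difficulty is that stability does not determine what a hospital chooses. Every budget above $B$ has its own optimal sets, and a mechanism may select among them using all the reports. We show that, however it selects, strategy-proofness \emph{conserves} the number of doctors hired along a suitable sequence of profiles. The doctors change their reports one at a time. Strategy-proofness keeps the doctor who changes matched, and stability then keeps the others matched. Meanwhile all their wages climb to nearly $u$.

The one-hospital construction uses doctors who sometimes prefer a lower wage, which the model allows. The conclusion does not depend on this feature. We obtain the same exact bound in markets with at most one contract for each doctor--hospital pair. In such markets we also obtain a $1-O(\log q/q)$ fraction of the bound when every hospital may exceed its budget by the same amount.

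We now turn to related work. Hatfield and Milgrom~\cite{HM05} and Hatfield, Kominers, and Westkamp~\cite{HKW21} show that forms of size monotonicity are necessary to guarantee a stable and strategy-proof mechanism. Our conservation property is in the same spirit. Two devices in Section~\ref{sec:special} come from that literature: auxiliary hospitals with one seat, and rejection chains that return to the doctor who started them. Those necessity results fix a single-valued choice function, so they do not apply directly here. Our mechanism uses the matroid approach of Kojima, Tamura, and Yokoo~\cite{KTY18}, which Kawase and Iwasaki~\cite{KI18} also applied to budgets.

Near-feasible stable matchings have been obtained for couples~\cite{NV18}, multidimensional knapsack constraints~\cite{NNT21}, and hypergraphs~\cite{Csaji25}. Glitzner~\cite{Glitzner26} studies the incentive to deviate from a near-feasible matching, rather than the incentive to misreport. Another line of work keeps the budgets and weakens stability, to pairwise stability~\cite{Abizada16} or to approximate stability~\cite{KI18}.

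The paper proceeds as follows. Section~\ref{sec:prelim} gives the model and Section~\ref{sec:imp} states the lower bound. Section~\ref{sec:cons} establishes conservation and derives the lower bound from it. Section~\ref{sec:mech} presents the optimal mechanism and treats markets with one contract per pair. Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

We use the additive model of~\cite{KI17}. A \emph{market} has a finite set $D$ of doctors, a finite set $H$ of hospitals, and a finite set $X\subseteq D\times H\times\mathbb{R}_{++}$ of contracts. A contract $x$ names a doctor, a hospital, and a wage $w(x)$, and it gives the hospital a utility $f(x)\ge0$. We extend $w$ and $f$ additively to sets. For $Y\subseteq X$, let $Y_h$ be the set of contracts of hospital $h$ in $Y$.

Hospital $h$ has a budget $B_h$. Its smallest and largest wages are $\ell_h$ and $u_h$, where $0<\ell_h\le u_h\le B_h$. We put $q_h=\lfloor B_h/\ell_h\rfloor$ and omit the subscript when the hospital is clear.

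Each doctor has a \emph{list}, which is a strict ranking of the contracts that she prefers to being unmatched. She prefers being unmatched to any unlisted contract. A \emph{profile} consists of one list per doctor, and a \emph{matching} is a set with at most one contract per doctor.

\begin{definition}[Stability]
Let $B'_H=(B'_h)_{h\in H}$. A matching $Y$ is \emph{$B'_H$-stable} if it contains only listed contracts, $w(Y_h)\le B'_h$ for all $h$, and it has no blocking set. A \emph{blocking set} at $h$ is a matching $Z\subseteq X_h$ such that $w(Z)\le B'_h$, $f(Z)>f(Y_h)$, and the doctor of each $x\in Z\setminus Y$ prefers $x$ to her assignment in $Y$. We call $Y$ \emph{stable} if it is $B'_H$-stable for some $B'_H\ge B_H$.
\end{definition}

The first requirement is the usual individual rationality. Lowering $B'_h$ creates no blocking set. Hence $Y$ is stable if and only if it is $B'_H$-stable for
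\[
B'_h=\max\{B_h,\,w(Y_h)\}.
\]
We call this number the \emph{required budget} of $h$. Thus a blocking set must cost at most the original budget or at most the current wage bill.

A \emph{mechanism} for a market maps each profile to a matching, or to a lottery over matchings if it is randomized. It is \emph{stable} if every matching that it can output is stable for the reported profile.

\begin{definition}[Strategy-proofness]
A mechanism is \emph{strategy-proof} if the following holds for every doctor, every list of hers, every initial segment $S$ of that list, and all reports of the others: reporting that list maximizes her probability of receiving a contract in $S$.
\end{definition}

For deterministic stable mechanisms this is the usual notion. For randomized ones it says that truthful reporting maximizes expected utility, for every utility function consistent with the list.

The \emph{generalized deferred acceptance} (DA) mechanism is specified by choice functions $\Ch_h$ with $\Ch_h(X')\subseteq X'$ for $X'\subseteq X_h$. In each round, every doctor proposes the best listed contract that has not been rejected. Each hospital applies its choice function to the proposals and rejects the rest. The process stops when nothing is rejected. We use four conditions, each required for all $X''\subseteq X'\subseteq X_h$.
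\begin{itemize}
\item \emph{Substitutability} (SUB): $\Ch_h(X')\cap X''\subseteq\Ch_h(X'')$.
\item \emph{Irrelevance of rejected contracts} (IRC): if $\Ch_h(X')\subseteq X''$, then $\Ch_h(X'')=\Ch_h(X')$.
\item \emph{Law of aggregate demand} (LAD): $|\Ch_h(X'')|\le|\Ch_h(X')|$.
\item \emph{Compatibility} (COM): if $X''$ is a matching and $w(X'')\le\max\{B_h,w(\Ch_h(X'))\}$, then $f(X'')\le f(\Ch_h(X'))$.
\end{itemize}

\begin{proposition}[{\cite{HM05}; \cite[Section~2 and Theorem~2]{KI17}}]\label{prop:DA}
If every choice function satisfies SUB, IRC, LAD, and COM, then the generalized DA mechanism is stable and strategy-proof.
\end{proposition}

We need this proposition only for the upper bound. The lower bounds use no earlier results.

\section{Impossibility}\label{sec:imp}

We begin with an example of how stability can force a wage upward.

\begin{example}
A hospital has budget $20$. For $i=1,2$, doctor $d_i$ has a contract $m_i$ with wage $11$ and utility $4$, and a contract $b_i$ with wage $12$ and utility $6$. Doctor $d_1$ also has a contract $z$ with wage $10$ and utility $1$. The lists are $(m_1,b_1,z)$ and $(m_2,b_2)$.

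No stable matching contains $z$. Indeed, $\{z\}$ is blocked by $\{m_1\}$, the matching $\{z,m_2\}$ is blocked by $\{b_1\}$, and $\{z,b_2\}$ is blocked by $\{m_1,m_2\}$. Suppose that a stable strategy-proof mechanism would match $d_1$ if she listed only $z$. Then it must also match her when she is truthful, and it must pay her at least $11$.
\end{example}

By repeating such steps without ever letting the mechanism drop a doctor, we obtain our main theorem.

\begin{theorem}\label{thm:lower}
Let $0<\ell\le u\le B$ and $C<\Phi(\ell,u,B)$. There is a market with one hospital, whose budget is $B$ and whose smallest and largest wages are $\ell$ and $u$, with the following property. For every stable strategy-proof mechanism, deterministic or randomized, there is a profile at which the expected required budget exceeds $C$.
\end{theorem}

The proof occupies the next section.

\section{New Property: Conservation}\label{sec:cons}

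Throughout this section there is one hospital. We single out $n\ge2$ \emph{core doctors} $d_1,\dots,d_n$, and only their lists will change. Some of their contracts are designated as \emph{rungs}. A core doctor is \emph{placed} if she holds a rung. A contract $x$ \emph{dominates} $y$ if $w(x)\le w(y)$ and $f(x)>f(y)$.

We shall enlarge the market by adding contracts. This does not affect arguments about profiles at which the new contracts are unlisted, since an unlisted contract can neither be held nor belong to a blocking set.

\subsection{Two Settings}

The same argument will be used in two settings. The first gives the lower bound $uq$. The second is needed to force one more doctor on the hospital when $B/\ell$ is not an integer.

\paragraph{Plain setting.} Core doctors list only rungs. The \emph{net wage} and \emph{net utility} of a contract are its wage and utility. Every matching is called \emph{regular}.

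\paragraph{Reserve setting.} Among the non-core doctors are $N$ \emph{reserve doctors}. Each lists a single contract, with wage $\ell$ and utility $\phi>0$. The \emph{net wage} of $x$ is $w(x)-\ell$, and its \emph{net utility} is $f(x)-\phi$. Every rung has a positive net wage and a positive integer net utility. Every other listed contract has net wage $0$ and net utility in $[0,1)$. A core doctor may list one such contract, below all her rungs. A matching is \emph{regular} if at least $q+1$ reserve doctors are unmatched.

\medskip
We write $\theta$ for the difference between wage and net wage, so $\theta=0$ in the plain setting and $\theta=\ell$ in the reserve setting. In both settings, an unplaced core doctor prefers every rung on her list to her assignment.

\begin{lemma}\label{lem:exchange}
Let $Y$ be a regular stable matching and let $U\subseteq Y$ consist of one or two rungs. Let $V$ be a nonempty set of at most $|U|$ rungs of distinct doctors, each of whom prefers her rung in $V$ to her assignment. Suppose that each of these doctors holds a rung of $U$, except possibly one who is unplaced. If the total net wage of $V$ is at most that of $U$, then the total net utility of $V$ is at most that of $U$.
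\end{lemma}

\begin{proof}
Suppose that $V$ has the larger net utility. In the plain setting, $(Y\setminus U)\cup V$ blocks $Y$.

In the reserve setting, replace $U$ by $V$ and delete the contract held by the unplaced doctor, if there is one. Then add unmatched reserve doctors until the number of contracts is $|Y|$ again. At most two are needed, and they exist because $Y$ is regular. Since the number of contracts is unchanged, wages and utilities may be compared in net terms. The wage does not increase. Replacing $U$ by $V$ gains at least $1$ in net utility, and the deletion loses less than $1$. So the new set blocks $Y$.
\end{proof}

The case $|U|=|V|=1$ gives a rule that we use repeatedly.
\begin{quote}
\textbf{(D)} If a regular stable matching contains a rung $z$, then every core doctor who lists a rung dominating $z$ is placed.
\end{quote}

\subsection{Raising All Wages}

\begin{definition}[Chain]
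A profile is a \emph{chain} if every core doctor lists a rung and, for all $i<j$, every rung listed by $d_i$ is dominated by a rung listed by $d_j$.
\end{definition}

A matching is \emph{good} if it is regular and all core doctors are placed. For a stable strategy-proof mechanism, let $\pi(P)$ be the probability that its output at profile $P$ is good. Let $\gamma$ be an upper bound, over all profiles, on the probability that its output is not regular. In the plain setting we take $\gamma=0$.

\begin{lemma}\label{lem:stage}
Let $P$ be a chain in which every listed rung has net wage at least $a$. Let $0<\eta\le a/9$ and $\theta+a+13\eta\le u$. Suppose that none of the net wages in the table below is already in use. Then we can add rungs and change the core lists to obtain a chain $P'$ in which every listed rung has net wage at least $a+5\eta$, such that every stable strategy-proof mechanism satisfies
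\[
\pi(P')\ge\pi(P)-(3n+1)\gamma .
\]
\end{lemma}

\begin{proof}
Let $L_i$ be the sequence of rungs listed by $d_i$ in $P$. Let $F\ge2n$ be an integer larger than the total net utility of all contracts listed in $P$. Give each $d_i$ four new rungs $m_i,b_i,m'_i,b'_i$. In the reserve setting, give $d_1$ a further rung $s$.
\[
\begin{array}{l|cccc|c}
 & m_i & b_i & m'_i & b'_i & s\\\hline
\text{net wage} & a+6\eta & a+13\eta & a+5\eta & a+12\eta & a-\eta\\
\text{net utility} & 3F+i & 5F+i & 3F+n+i & 5F+n+i & F
\end{array}
\]
The pairs $A_i=(m_i,b_i)$ and $A'_i=(m'_i,b'_i)$ will always be listed as blocks, in this internal order. Call $s$ and the rungs of $L_1,\dots,L_n$ \emph{old}. An old rung has net wage at least $a-\eta$ and net utility at most $F$. The rung $s$ dominates every other old rung.

The following claim applies at every profile used below.

\begin{claim}
Let $Y$ be a regular stable matching that contains an old rung $z$. In the reserve setting, assume that $Y$ also contains another rung. If $d_j$ is unplaced or holds $z$, then she does not prefer both rungs of $A_j$ to her assignment.
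\end{claim}

To prove the claim, suppose that she does. If $z$ is the only rung in $Y$, then we are in the plain setting. All contracts of $Y$ are then listed in $P$, so $f(Y)<F$. Since $w(m_j)\le u\le B$, the set $\{m_j\}$ blocks $Y$.

Otherwise $Y$ contains another rung $y$, whose doctor is not $d_j$. We contradict Lemma~\ref{lem:exchange} with $U=\{y,z\}$. All wages and utilities in the following three cases are net.
\begin{itemize}
\item If $y$ is old, take $V=\{m_j\}$. Its wage is $a+6\eta\le2(a-\eta)$, and its utility exceeds $2F$.
\item If $y$ is some $m_k$ or $m'_k$, take $V=\{b_j\}$. Its wage is $a+13\eta\le(a+5\eta)+(a-\eta)$, and its utility exceeds $5F\ge(3F+2n)+F$.
\item If $y$ is some $b_k$ or $b'_k$, let $y^-$ be the first rung of the same block, which $d_k$ prefers to $y$. Take $V=\{y^-,m_j\}$. Replacing $y$ by $y^-$ saves $7\eta$ in wage and loses $2F$ in utility. Replacing $z$ by $m_j$ costs at most $7\eta$ and gains more than $2F$.
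\end{itemize}
This proves the claim.

We now change the lists in three rounds. In the reserve setting, $d_1$ appends $s$ to the bottom of each list prescribed for her in Rounds~1 and~2. She lists $A_1$ above $s$ and $n\ge2$, so the claim shows that no good stable matching contains $s$.

Write $\pi$ for the probability of a good output just before $d_i$ takes her turn. Strategy-proofness gives the following rule, because she could always report her previous list.
\begin{quote}
\textbf{(S)} If a doctor switches to a list with initial segment $S$, her probability of receiving a contract in $S$ does not decrease.
\end{quote}

\emph{Round 1.} For $i=1,\dots,n$ in turn, $d_i$ switches to $(L_i,A_i)$. Before the switch, she holds a rung of $L_i$ in every good output. By (S), after the switch she holds a rung $z$ of $L_i$ in a regular output with probability at least $\pi-\gamma$. We show that every such output is good.

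Each $d_j$ with $j>i$ still lists $L_j$, so she is placed by (D). If $i\ge2$, then in the reserve setting $d_1$ is placed by (D), because $s$ dominates $z$. Hence the claim applies in both settings. Each $d_j$ with $j<i$ lists $A_j$, so by the claim she is placed.

\emph{Round 2.} For $i=1,\dots,n$ in turn, $d_i$ switches twice. She first switches to $(A_i,L_i)$. By (S), she holds a rung of $A_i$ or $L_i$ with probability at least $\pi$.

In a regular output she cannot hold a rung $z$ of $L_i$. This is the claim with $j=i$. In the reserve setting, the other rung that the claim requires exists by (D): the rung $z$ is dominated by $s$ if $i\ge2$, and by a rung of $L_2$ if $i=1$. So she holds a rung of $A_i$ with probability at least $\pi-\gamma$.

She then switches to $(A_i,A'_i)$. By (S), she holds a rung of $A_i$ in a regular output with probability at least $\pi-2\gamma$. That rung is dominated by a rung of $A_j$ for each $j>i$, and by a rung of $A'_j$ for each $j<i$. All these rungs are currently listed, so the output is good by (D).

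\emph{Round 3} (reserve setting only). Doctor $d_1$ deletes $s$. By (S), she holds a rung of $A_1$ or $A'_1$ in a regular output with probability at least $\pi-\gamma$. Every other core doctor lists a rung dominating it, so the output is good by (D).

At the end each $d_i$ lists $(A_i,A'_i)$. This profile $P'$ is a chain, and its smallest net wage on a rung is $a+5\eta$. The total loss in probability is at most $(n+2n+1)\gamma$.
\end{proof}

\begin{lemma}[Conservation]\label{lem:cons}
Let $P$ be a chain and let $\varepsilon>0$. We can add finitely many rungs with wages in $[\ell,u]$ and change the core lists to obtain a profile $P^*$ in which every listed rung has wage greater than $u-\varepsilon$. There is a constant $T$ such that every stable strategy-proof mechanism satisfies
\[
\pi(P^*)\ge\pi(P)-T\gamma .
\]
In the reserve setting, $T$ and the net wages and net utilities of the new rungs do not depend on $N$ or $\phi$.
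\end{lemma}

\begin{proof}
Let $a_0>0$ be the smallest net wage of a listed rung. Choose a positive $\eta\le\min\{a_0/9,\varepsilon/13\}$ such that no existing contract has net wage $a_0+k\eta$ for a nonzero integer $k$. This excludes only countably many values of $\eta$.

Apply Lemma~\ref{lem:stage} with $a=a_0+5t\eta$ for $t=0,1,\dots$, as long as $\theta+a+13\eta\le u$. Step $t$ uses the net wages $a_0+k\eta$ with $k\in5t+\{-1,5,6,12,13\}$. These five offsets are distinct modulo $5$ and $k$ is never zero, so no wage is reused. All new wages lie in $[\ell,u]$, since $s$ occurs only in the reserve setting and has positive net wage. When the process stops, every listed rung has wage at least $\theta+a>u-13\eta\ge u-\varepsilon$.

Let $T$ be $3n+1$ times the number of steps. Reserve contracts have net wage and net utility zero, so the construction in net terms does not involve $N$ or $\phi$.
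\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We can make the smallest and largest wages exactly $\ell$ and $u$ by adding contracts that nobody lists. If $\Phi=B$, there is nothing to prove. This includes the case $q=1$, where $u\le B<2\ell$. So assume that $q\ge2$ and $B\le C<\Phi$. By~\eqref{eq:Phi}, two cases remain.

\medskip\noindent\textbf{Case 1: $\Phi=uq$.}
Use the plain setting with $q$ core doctors. Doctor $d_i$ lists one rung, with wage $\ell$ and utility $i$. This profile $P$ is a chain. The $q$ rungs together cost at most $B$, so they block every smaller matching, and $\pi(P)=1$.

Apply Lemma~\ref{lem:cons} with $\varepsilon>0$ such that $q(u-\varepsilon)>C$. At $P^*$, with probability one, the hospital hires $q$ doctors at wages above $u-\varepsilon$.

\medskip\noindent\textbf{Case 2: $\Phi=u(q+1)$, where $B>q\ell$ and $uq>(q+1)\ell$.}
Here $\ell<B/q<u$. Choose $\varepsilon>0$ such that
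\[
q(u-\varepsilon)\ge(q+1)\ell
\qquad\text{and}\qquad
(q+1)(u-\varepsilon)>C .
\]
Take doctors $d_0,d_1,\dots,d_q$ and $N\ge q+1$ reserve doctors. The numbers $N$ and $\phi$ are fixed below. Doctor $d_i$ has the following contracts:
\begin{align*}
y_i&:\ \text{wage } \ell,\ \text{utility } \phi+\tfrac{i+1}{q+2} &&(0\le i\le q),\\
x_i&:\ \text{wage } B/q,\ \text{utility } \phi+i &&(1\le i\le q).
\end{align*}
In the profile $P$, doctor $d_0$ lists $y_0$, each $d_i$ with $i\ge1$ lists $(x_i,y_i)$, and each reserve doctor lists her contract. Let $Y^\circ=\{x_1,\dots,x_q\}$.

\emph{Every stable matching at $P$ either equals $Y^\circ$ or matches all of $d_0,\dots,d_q$.} If $d_0$ is matched, then so is every $d_i$, since otherwise the hospital could replace $y_0$ by $y_i$. If $d_0$ is unmatched, then no reserve doctor is matched, since $y_0$ dominates her contract. In that case only $d_1,\dots,d_q$ can be matched. The set $Y^\circ$ costs $B$, gives each of them her first choice, and has greater utility than any other matching of their listed contracts. So it blocks every other such matching.

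We apply Lemma~\ref{lem:cons} to $P$ twice. First use the reserve setting, with core doctors $d_1,\dots,d_q$ and rungs $x_1,\dots,x_q$. Then $P$ is a chain, and we obtain a profile $P^*$ and a constant $T$. Choose $\phi$ larger than $q$ times the largest net utility of any of these rungs, old or new.

No stable matching at $P^*$ is good. Its $q$ rungs would cost more than $q(u-\varepsilon)\ge(q+1)\ell$ and have total utility less than $(q+1)\phi$. The hospital could replace them by $q+1$ unmatched reserve doctors. Hence $\pi(P^*)=0$ for every stable mechanism.

Now put $\gamma=C/((N-q)\ell)$, and choose $N$ so large that
\begin{equation}\label{eq:N}
(1-T\gamma)(q+1)(u-\varepsilon)>C .
\end{equation}
Next use the plain setting, with the $q+1$ core doctors $d_0,\dots,d_q$ and with all the $x_i$ and $y_i$ as rungs. Again $P$ is a chain, and Lemma~\ref{lem:cons} gives a profile $P^{**}$. This completes the market.

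Suppose that a stable strategy-proof mechanism has expected required budget at most $C$ at every profile. An output that is not regular in the reserve setting hires at least $N-q$ reserve doctors. By Markov's inequality, this has probability at most $\gamma$. The first application of the lemma therefore gives $\pi(P)\le T\gamma$ in the reserve setting. Since $Y^\circ$ is good there, the mechanism outputs $Y^\circ$ at $P$ with probability at most $T\gamma$.

Thus it matches all of $d_0,\dots,d_q$ at $P$ with probability at least $1-T\gamma$. By the second application, with at least the same probability it hires all $q+1$ of them at $P^{**}$, at wages above $u-\varepsilon$. By~\eqref{eq:N}, the expected wage bill at $P^{**}$ exceeds $C$, a contradiction. \qed

\section{Near-Feasible Stable Mechanisms}\label{sec:mech}

\subsection{Optimal Strategy-Proof Stable Mechanism}

We now attain $\Phi$. The key observation is that, when $uq\le(q+1)\ell$, the sets costing less than $(q+1)\ell$ form a matroid. The hospital can then optimize over them exactly. In the other case we use the choice function of Kawase and Iwasaki~\cite{KI17}. Algorithm~\ref{alg:choice} combines the two rules. Ties are broken by a fixed order on $X_h$.

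\begin{algorithm}[ht]
\SetKwInOut{Input}{input}
\Input{$X'\subseteq X_h$\quad\textbf{output:} $\Ch_h(X')$}
\caption{}\label{alg:choice}
\eIf{$uq\le(q+1)\ell$}{
  $Y\leftarrow\emptyset$\;
  \ForEach{$x\in X'$ in decreasing order of $f(x)$}{
    \lIf{$w(Y)+w(x)<(q+1)\ell$}{$Y\leftarrow Y\cup\{x\}$}
  }
}{
  $Y\leftarrow$ the $\min\{\lceil B/\ell\rceil,|X'|\}$ contracts of $X'$ with the largest $f(x)/w(x)$\;
}
\Return $Y$\;
\end{algorithm}

\begin{example}
Hospital $h_1$ in the running example of~\cite{KI17} has $B=100$, $\ell=42$, and $u=57$. Here $q=2$ and $uq=114\le126=(q+1)\ell$. Algorithm~\ref{alg:choice} keeps the two proposals of highest utility. The guarantee for this hospital falls from $171$ to $114$.
\end{example}

\begin{lemma}\label{lem:choice}
The choice function of Algorithm~\ref{alg:choice} satisfies SUB, IRC, LAD, and COM, and $w(\Ch_h(X'))\le\Phi(\ell,u,B)$ for all $X'\subseteq X_h$.
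\end{lemma}

\begin{proof}
Suppose first that $uq\le(q+1)\ell$, and let $\mathcal I=\{Y\subseteq X_h: w(Y)<(q+1)\ell\}$. Every member of $\mathcal I$ has at most $q$ contracts. If $uq<(q+1)\ell$, then $\mathcal I$ consists of all sets of at most $q$ contracts. If $uq=(q+1)\ell$, it consists of all such sets with at most $q-1$ contracts of wage $u$. In both cases $\mathcal I$ is a laminar matroid, and the algorithm is its greedy algorithm. In the second branch, the algorithm is the greedy algorithm for the uniform matroid of rank $\lceil B/\ell\rceil$, with a different order.

A greedy algorithm keeps a contract exactly when it is not spanned by the earlier contracts of the input. This gives SUB. The output size is the rank of the input, which gives LAD. If $\Ch_h(X')\subseteq X''\subseteq X'$, then $\Ch_h(X')\subseteq\Ch_h(X'')$ by SUB, and equality follows from LAD. This gives IRC.

For COM in the first branch, note that both $B$ and $w(\Ch_h(X'))$ are less than $(q+1)\ell$. Hence every set $X''$ in the definition of COM belongs to $\mathcal I$. The greedy algorithm maximizes $f$ over the subsets of $X'$ in $\mathcal I$, so COM holds.

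For the second branch we recall the argument of~\cite[Lemma~1]{KI17}. Either the output is all of $X'$, or it costs at least $\ell\lceil B/\ell\rceil\ge B$. An initial segment in order of utility per wage has the greatest utility among all subsets that cost no more than it does. So COM holds here too.

Finally, the first branch chooses at most $q$ contracts and the second at most $\lceil B/\ell\rceil$. Each has wage at most $u$.
\end{proof}

Proposition~\ref{prop:DA}, Lemma~\ref{lem:choice}, and Theorem~\ref{thm:lower} together give the optimal bound.

\begin{theorem}\label{thm:main}
In every market, the generalized DA mechanism with the choice functions of Algorithm~\ref{alg:choice} is strategy-proof and returns, in polynomial time, a $B'_H$-stable matching with
\[
B_h\le B'_h\le\Phi(\ell_h,u_h,B_h)\qquad\text{for all }h\in H .
\]
There is no triple $(\ell,u,B)$ for which stable strategy-proof mechanisms can guarantee a value smaller than $\Phi(\ell,u,B)$, even in expectation.
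\end{theorem}

\subsection{Two Special Cases}\label{sec:special}

This subsection considers markets in which each doctor has at most one contract with each hospital. Doctors then simply rank hospitals, so preferences between different wages at one hospital play no role.

First, suppose that one hospital may exceed its budget, while every other hospital has one seat and must respect it. Our mechanism meets this requirement, since $\Phi(1,1,1)=1$. The bound remains exact.

\begin{theorem}\label{thm:oneseat}
Let $0<\ell\le u\le B$ and $C<\Phi(\ell,u,B)$. There is a market with at most one contract per pair, in which one hospital $h$ has parameters $(\ell,u,B)$ and every other hospital has budget $1$ and offers only wage $1$, with the following property. For every stable strategy-proof mechanism that never exceeds the budgets of the other hospitals, there is a profile at which the expected required budget of $h$ exceeds $C$.
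\end{theorem}

\begin{proof}
Start from the market of Theorem~\ref{thm:lower}. For each contract $x$, with doctor $d$, add two one-seat hospitals $p_x,r_x$ and two doctors $c_x,e_x$. Replace $x$ by a contract between $d$ and $p_x$. Give $c_x$ a contract with $h$ that has the wage and utility of $x$. Both new doctors have contracts with $p_x$ and $r_x$, and we fix their lists as
\[
c_x:\ (p_x,h,r_x),\qquad e_x:\ (r_x,p_x).
\]
Hospital $p_x$ has utilities $3,2,1$ for $e_x,d,c_x$. Hospital $r_x$ has utilities $2,1$ for $c_x,e_x$. Every stable matching that respects the one-seat budgets has two properties.

(i) \emph{Doctor $d$ is at $p_x$ if and only if $c_x$ is at $h$.} Suppose that $d$ is at $p_x$. Then $e_x$ is at $r_x$, since otherwise she is unmatched and blocks at $p_x$. Hence $c_x$ is at $h$, since otherwise she is unmatched and blocks at $r_x$. Conversely, suppose that $c_x$ is at $h$. Then $e_x$ is at $r_x$, which would otherwise be empty. Also $p_x$ is not empty, since $c_x$ would block there. So it holds $d$.

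(ii) \emph{If $d$ prefers $p_x$ to her assignment, then $c_x$ prefers $h$ to hers.} Indeed, $p_x$ must hold $e_x$, as otherwise $d$ blocks there. So $c_x$ is not at $p_x$, and by (i) she is not at $h$.

A mechanism as in the statement induces one for the original market: assign $x$ to $d$ whenever she is at $p_x$. The induced mechanism is strategy-proof and assigns only listed contracts. By (i), it gives $h$ the same wage bill and utility. By (i) and (ii), a blocking set in the original market yields one in the new market, on replacing each $x$ by the contract of $c_x$ with $h$. So the induced mechanism is stable, and Theorem~\ref{thm:lower} applies.
\end{proof}

Second, suppose that all hospitals have the same budget and may all exceed it by the same amount. A mechanism could then hope to absorb rejected doctors in the slack of other hospitals. For deterministic mechanisms, we show that this changes the bound by at most a lower-order term.

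\begin{theorem}\label{thm:uniform}
Let $0<\ell<u\le B$ and $\rho=\lceil\log_2(u/\ell)\rceil$. There is a market in which all budgets equal $B$, all wages lie in $[\ell,u]$, and each doctor has at most two contracts, with different hospitals, that has the following property. Every deterministic stable strategy-proof mechanism makes some hospital pay at least $u(q-\rho-1)$ at some profile.
\end{theorem}

The proof is in Appendix~\ref{sec:app}. Since $\Phi\le u(q+1)$ and $u/\ell<q+1$, this is a $1-O(\log q/q)$ fraction of $\Phi$. When $u\le2\ell$, the construction uses only the two wages $\ell$ and $u$. For example, with wages $1$ and $2$ and an integer budget $B$, strategy-proofness requires a budget of at least $2B-4$. Without it, $B+1$ suffices~\cite[Theorem~5]{KI17}.

\section{Conclusion}\label{sec:concl}

We determined the budget that a strategy-proof stable mechanism must be prepared to spend, for every budget and every wage range. When the range is narrow, a matroid choice function improves the bound of Kawase and Iwasaki. In all other cases their bound is exactly optimal. In particular, the additive guarantee $B+u$ cannot in general be combined with strategy-proofness. Deferred acceptance under SUB, IRC, LAD, and COM is optimal in the worst case among all mechanisms, including randomized ones.

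One variant is not settled exactly. With one contract per pair and the same allowance for every hospital, Theorem~\ref{thm:uniform} leaves an additive gap of up to $u(\rho+2)$, and it does not cover bounds in expectation. Our constructions also use widely varying utilities per unit wage. When utility is proportional to wage, strategy-proofness is compatible with $B+u$~\cite{KI17}. It would be useful to know how the optimal bound moves between these extremes.

\begin{thebibliography}{99}
\bibitem{Abizada16} A.~Abizada. Stability and incentives for college admissions with budget constraints. \emph{Theoretical Economics}, 11(2):735--756, 2016.
\bibitem{Csaji25} G.~Cs\'aji. Near-feasible solutions to complex stable matching problems. arXiv:2502.02503, 2025.
\bibitem{Glitzner26} F.~Glitzner. Near-feasible stable matchings: Incentives and optimality. arXiv:2602.10851, 2026.
\bibitem{HKW21} J.~W. Hatfield, S.~D. Kominers, and A.~Westkamp. Stability, strategy-proofness, and cumulative offer mechanisms. \emph{Review of Economic Studies}, 88(3):1457--1502, 2021.
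\bibitem{HM05} J.~W. Hatfield and P.~R. Milgrom. Matching with contracts. \emph{American Economic Review}, 95(4):913--935, 2005.
\bibitem{KI17} Y.~Kawase and A.~Iwasaki. Near-feasible stable matchings with budget constraints. In \emph{Proc.\ IJCAI}, pages 242--248, 2017. Statement numbers refer to the full version, arXiv:1705.07643.
\bibitem{KI18} Y.~Kawase and A.~Iwasaki. Approximately stable matchings with budget constraints. In \emph{Proc.\ AAAI}, 2018. arXiv:1711.07359.
\bibitem{KTY18} F.~Kojima, A.~Tamura, and M.~Yokoo. Designing matching mechanisms under constraints: An approach from discrete convex analysis. \emph{Journal of Economic Theory}, 176:803--833, 2018.
\bibitem{MR86} S.~J. Mongell and A.~E. Roth. A note on job matching with budget constraints. \emph{Economics Letters}, 21(2):135--138, 1986.
\bibitem{NNT21} H.~Nguyen, T.~Nguyen, and A.~Teytelboym. Stability in matching markets with complex constraints. \emph{Management Science}, 67(12):7438--7454, 2021.
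\bibitem{NV18} T.~Nguyen and R.~Vohra. Near-feasible stable matchings with couples. \emph{American Economic Review}, 108(11):3154--3169, 2018.
\end{thebibliography}

\appendix
\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:app}

Let $K=q-\rho-1$. We may assume that $K\ge1$. Put $M=\lceil Ku/\ell\rceil$ and $J=M(q-1)$.

\paragraph{The market.}
The hospitals are $g_1,\dots,g_J$ and $h_0,\dots,h_{q-2}$. Each has $q$ \emph{residents}, whose \emph{home} contracts with it have wage $\ell$ and utilities $1,\dots,q$. The residents with utilities $1,\dots,q-2$ form its \emph{team}. The resident with utility $q-1$ is its \emph{spare}.

Some residents have a second contract, of one of two kinds. An \emph{alarm} has wage $\ell$ and utility $2^\rho q+1$. A \emph{bundle} is a set of $q-2=K+\rho-1$ contracts with one hospital. It has one contract of grade $j$ and wage $2^j\ell$ for each $1\le j<\rho$, and $K$ contracts of grade $\rho$ and wage $u\le2^\rho\ell$. A contract of grade $j$ has utility $2^jq$. The second contracts are as follows, and there are no others.
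\begin{itemize}
\item For $j<J$, the team of $g_j$ has a bundle at $g_{j+1}$.
\item The spares of $g_1,\dots,g_J$ have alarms, $M$ of them at each $h_i$.
\item The team of each $h_i$ has a bundle at $g_1$.
\item The spares $t_1,\dots,t_{q-2}$ of $h_1,\dots,h_{q-2}$ together have a bundle at $h_0$.
\end{itemize}

Suppose that a deterministic stable strategy-proof mechanism keeps every wage bill below $Ku$. Every doctor will list her home contract at all profiles that we use. A listed contract is \emph{reached} if its doctor holds it or prefers it to her assignment. A hospital is \emph{flooded} if all contracts of some bundle at it are reached. Every output at these profiles has four properties.

\begin{enumerate}
\item[(a)] \emph{If a contract is reached but not held, its hospital holds no contract that it dominates.} Otherwise exchanging the two gives a blocking set.

\item[(b)] \emph{At a flooded hospital, neither the spare nor any team member is at home.} The hospital cannot hold all $K$ contracts of grade $\rho$ in the reached bundle. Let $x$ be a contract of least grade in that bundle that is not held, and let $j$ be its grade. Suppose that two home contracts are held. Together with the bundle's contracts of grades $1,\dots,j-1$, they cost $2^j\ell\ge w(x)$ and have utility less than $2^jq=f(x)$. Replacing them by $x$ gives a blocking set. So at most one home contract is held. By (a), it can only be the one with utility $q$, whose doctor has no other contract.

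\item[(c)] \emph{If all alarms at $h_i$ are reached, then $h_i$ holds only alarms.} The $M$ alarms cost at least $Ku$, so one is not held. It dominates every contract at $h_i$ that is not an alarm, and (a) applies.

\item[(d)] \emph{If all residents of a hospital list home first and no second contract at it is reached, then they are all at home.} Otherwise the $q$ home contracts, which cost at most $B$, form a blocking set.
\end{enumerate}

\paragraph{The starting profile.}
Let $P_0$ be the profile in which everyone lists home first and then her second contract, if she has one. We show that everyone is at home at $P_0$.

First shorten the lists of the residents of $g_1$ to their home contracts. Applying (d) in the order
\[
g_2,\dots,g_J,\ h_1,\dots,h_{q-2},\ h_0,\ g_1
\]
shows that everyone is at home. Now restore the shortened lists one at a time, in decreasing order of home utility. At each step, the doctor whose list is restored stays at home by strategy-proofness. By (a), so do those whose lists were restored earlier. Hence no resident of $g_1$ reaches a second contract, and the same application of (d) shows that everyone is at home.

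\paragraph{The contradiction.}
Let $P_i$ be obtained from $P_0$ by reversing the lists of $t_1,\dots,t_i$. At each of these profiles, we have two alternatives.

If $g_1$ is flooded, then by (b) its team floods $g_2$, and so on up to $g_J$. By (b) again, all alarms are reached. By (c), every $t_k$ is then unmatched.

If $g_1$ is not flooded, then every $t_k$ who lists home first is at home. Otherwise, by (a), no member of the team of $h_k$ would be at home, and that team would flood $g_1$.

At $P_0$ everyone is at home, so $g_1$ is not flooded. Suppose that it is not flooded at $P_{i-1}$. Then $t_i$ is matched at $P_{i-1}$. By strategy-proofness she is also matched at $P_i$, so $g_1$ is not flooded at $P_i$. By induction, $g_1$ is not flooded at $P_{q-2}$.

But at $P_{q-2}$ every $t_k$ lists $h_0$ first, so $h_0$ is flooded. By (b), its team floods $g_1$. This contradiction proves the theorem. \qed

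\end{document}
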